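# Subagging with a learned bias filter: optimal rates and costs when the exponents are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Politis showed that averaging an estimator over disjoint blocks gives root mean squared error $n^{-\gamma/(1+2\gamma-2\alpha)}$ when the block size is tuned using the bias exponent $\gamma$ and the variance exponent $\alpha$. Under the same hypothesis we attain this rate without knowing either exponent and without a logarithmic loss. For $\alpha<1/2$ the constant can be made arbitrarily small. If the bias has a longer expansion, again with unknown exponents, we replace its first exponent by its last, which improves the rate and the computing cost by powers of $n$. We also obtain centred normal limits, a version that adapts to the length of the expansion, and matching statistical and computational lower bounds.

## 1. Setting and known results

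Let $X_1,\dots,X_n$ be i.i.d. For each $b$, let $T_b=T_b(X_1,\dots,X_b)$ be an estimator of $\theta\in\mathbb R$ with mean $\mu(b)$ and finite variance $v(b)$. When counting cost, we charge $b^\zeta$ for one evaluation of $T_b$, where $\zeta>1$. Write $\lg=\log_2$. We use the following conditions.

**(V)** $v(b)\sim\sigma^2b^{-2\alpha}$, with $\sigma>0$ and $0\le\alpha\le1/2$.

**(B$_d$)** $\mu(b)=\theta+F(\lg b)+o(b^{-\gamma})$, where
$$F(t)=\sum_k Q_k(t)\,2^{-\gamma_kt}+C\,2^{-\gamma t}.$$
Here $C\ne0$, $\gamma>\alpha$, the $\gamma_k\in(0,\gamma)$ are distinct, and the $Q_k$ are nonzero real polynomials with $\sum_k(1+\deg Q_k)=d-1$.

**(UI)** The variables $b^{2\alpha}(T_b-\mu(b))^2$ are uniformly integrable.

Thus (B$_d$) is a $d$-term bias expansion, with logarithms allowed, and $\gamma$ is its *last* exponent. Put
$$a=\tfrac12-\alpha,\qquad \beta=\frac1{1+2\gamma-2\alpha},\qquad r_n=n^{-\beta\gamma}=n^{a\beta-1/2}.$$

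**Politis's theorem.** Assumption B of [1] is (V) together with (B$_1$), for $\alpha>0$. The scalable subagging estimator $\bar\theta_b$ averages $T_b$ over $\lfloor n/b\rfloor$ disjoint blocks. By [1, Proposition 4.2 and Corollary 4.1], its best rate is $r_n$. This is attained at $b\sim\eta n^\beta$, where
$$r_n^{-2}\,\mathbb E(\bar\theta_b-\theta)^2\to C^2\eta^{-2\gamma}+\sigma^2\eta^{1-2\alpha}.\tag{1}$$
The tuning requires $\alpha$ and $\gamma$. The normal limit at this block size is not centred [1, Corollary 4.2], and Politis handles this by a second round of subsampling at the known rate. Banerjee, Durot and Sen [2] proved a closely related limit theorem under (UI).

**Other work.**

- Wu and Politis [3] obtain the analogous bound for neural networks with a known bias exponent, and propose estimates of that exponent.
- With known exponents, bias terms can be removed by Richardson extrapolation or the generalised jackknife [4]; see [5] for a recent use across sample sizes. Zou et al. [6] debias subagged estimating equations analytically. Lam, Zhang and Zhang [7] improve the constant in trade-offs like (1) by weighting, also with known exponents.
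- Unknown leading exponents have been estimated and exploited for particular estimators, notably tail indices [8, 9] and kernel estimators [10].
- Lepski's method [11] adapts to an unknown leading exponent at a logarithmic price, but does not cancel bias terms.

To my knowledge, the following theorems are the first to cancel a bias expansion of arbitrary length with unknown exponents, for an arbitrary estimator, at the optimal rate.

## 2. Results

As in [1], all asymptotics are for a fixed distribution. All our estimators access the data only by evaluating $T_b$ on blocks of consecutive observations.

**Theorem 1 (no exponent known, second moments only).** For each $d\ge1$ and $\eta>0$ there is an estimator $\tilde\theta_n$, depending only on $d$ and $\eta$, such that under (V) and (B$_d$),
$$\limsup_n r_n^{-2}\,\mathbb E(\tilde\theta_n-\theta)^2\le c\,\eta^{2\beta(1-2\alpha)}.$$
The constant $c$ depends on $T$ and the distribution, but not on $\eta$.

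**Theorem 2 (constant, cost and inference).** Assume (V) and (B$_d$), and assume either that $\alpha$ is known or that (UI) holds. For each $\eta>0$ and $\kappa>1$ there is an estimator $\hat\theta_n$, depending only on $d,\eta,\kappa$ (and on $\alpha$ if known), with the following properties.

(a) $\displaystyle\limsup_n r_n^{-2}\,\mathbb E(\hat\theta_n-\theta)^2\le\kappa^2\sigma^2\eta^{1-2\alpha}$.

(b) With probability $1-O(n^{-2})$, its largest block has size $(1+o(1))\eta n^\beta$, and its cost is at most
$$(1+o(1))\,(1-2^{1-\zeta})^{-1}\eta^{\zeta-1}n^{1+\beta(\zeta-1)}.$$

(c) Under (UI), a standard error $\hat s_n$ computed from the same evaluations satisfies
$$(\hat\theta_n-\theta)/\hat s_n\Rightarrow N(0,1),\qquad \hat s_n\le(\kappa\sigma\eta^a+o_P(1))\,r_n.$$

For $d=1$, part (a) deletes the bias term from (1). This gives a direct comparison with [1].

**Corollary.** For each $\varepsilon>0$ there is a single estimator such that, whenever (V), (B$_1$) and (UI) hold with $\alpha<1/2$,
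$$\limsup_n\frac{\mathbb E(\hat\theta_n-\theta)^2}{\mathbb E(\bar\theta_{b_n}-\theta)^2}\le\varepsilon$$
for every sequence of block sizes $b_n\to\infty$.

For $d\ge2$ the gain is polynomial. Suppose the leading bias term is a multiple of $b^{-\gamma_1}$ with $\alpha<\gamma_1<\gamma$, so that [1] also applies.

| | Root mean squared error | Block size | Bias exponents needed |
|---|---|---|---|
| Politis [1] | $n^{-\gamma_1/(1+2\gamma_1-2\alpha)}$ | $n^{1/(1+2\gamma_1-2\alpha)}$ | $\gamma_1$ |
| Theorem 2 | $n^{-\gamma/(1+2\gamma-2\alpha)}$ | $n^{1/(1+2\gamma-2\alpha)}$ | none |

The block size and cost always improve by a power of $n$. So does the error when $\alpha<1/2$.

The next theorem needs neither $d$ nor any nonzero coefficient. It uses a weaker condition.

**(E$_\gamma$)** For some real polynomial $p(z)=\sum_ip_iz^i$ with $p(1)=1$, we have $\sum_ip_i\,\mu(2^{j+i})=\theta+O(2^{-\gamma j})$.

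This holds whenever the bias is $O(b^{-\gamma})$ plus finitely many terms $c\,b^{-\lambda}(\log b)^l$, with integers $l\ge0$ and complex $\lambda$ satisfying $\operatorname{Re}\lambda>0$. To see this, give $p$ roots of sufficient multiplicity at the points $2^{-\lambda}$ and their conjugates.

**Theorem 3 (unknown form of the expansion).** Assume (V), and assume either that $\alpha$ is known or that (UI) holds. Fix any $\omega_n\to\infty$ and $\bar\beta\in(0,1]$. There is one estimator $\check\theta_n$, using blocks of size at most $n^{\bar\beta}$, such that
$$\mathbb E(\check\theta_n-\theta)^2=O\big(\omega_n(\log n/n)^{2\beta\gamma}\big)$$
for every $\gamma>\alpha$ for which (E$_\gamma$) holds and $\beta<\bar\beta$.

In particular, if the bias has a complete asymptotic expansion of the above type, the root mean squared error is at most $n^{-1/2+o(1)}$, however small $\bar\beta$ is.

For the lower bounds, a *black-box procedure* is one that chooses subsamples sequentially, possibly at random, and sees only the values of $T$ on them. Recall that a meagre subset of a Banach space has dense complement.

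**Theorem 4 (optimality).** Fix $\alpha$ and $F$, and allow the estimator to know them. For each statement below there are statistics $T_b$ and laws $P_f$, indexed by a Banach space and all satisfying (V), (B$_d$) and (UI), for which the statement holds.

(a) If $\alpha<1/2$, every estimator has error $o_P(r_n)$ only for a meagre set of $f$.

(b) Let $\alpha<1/2$. Suppose an estimator has mean squared error $O(n^{-\delta}r_n^2)$, for some $\delta=\delta(f)>0$, whenever the remainder in (B$_d$) vanishes for large $b$. Then, for every $\varepsilon_n\downarrow0$, its mean squared error is $O(\varepsilon_n(\log n/n)^{2\beta\gamma})$ only for a meagre set of $f$.

(c) A black-box procedure with a deterministic bound $o(n^\beta)$ on its block sizes, or $o(n^{1+\beta(\zeta-1)})$ on its cost, has error $O_P(r_n)$ only for a meagre set of $f$.

Thus the rate (for $\alpha<1/2$), block size and cost in Theorem 2 all have optimal order. In particular, under Politis's hypothesis alone, "arbitrarily small constant" cannot be strengthened to $o(r_n)$. By (b), $\omega_n$ in Theorem 3 cannot be replaced by a sequence tending to zero.

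**Example.** Take the example of [1]: a kernel density estimate at $0$ with bandwidth $b^{-1/4}$. Let the kernel be bounded, symmetric, nonnegative and compactly supported. Suppose the even part of the density is
$$\theta+\sum_{k=1}^dc_k|u|^{s_k}+o(|u|^{s_d}),$$
with $\theta>0$, $c_k\neq0$, $0<s_1<\dots<s_d$ and $s_d>3/2$. Then $\alpha=3/8$ and $\gamma=s_d/4$. Theorem 2 gives error $n^{-s_d/(1+2s_d)}$ with blocks of size $n^{4/(1+2s_d)}$.

For $(s_1,s_2)=(2,4)$, the error falls from $n^{-2/5}$ to $n^{-4/9}$, and the block size from $n^{4/5}$ to $n^{4/9}$. Kernels designed for known $s_k$ also give these rates. Here the $s_k$ are unknown real numbers.

### Conventions

If a construction is undefined or asks for unavailable data, it outputs $0$. Every final estimate is clipped to $[-\log n,\log n]$. For large $n$, clipping does not increase the error, and an event of probability $O(n^{-2})$ contributes $o(1/n)$ to the mean squared error. Since $r_n^2\ge1/n$, such events can be ignored.

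The letter $c$ denotes constants that may change from line to line. For a polynomial $p$, write $\|p\|_1=\sum|p_i|$. For a sequence $y$, write $(p(S)y)_j=\sum_ip_iy_{j+i}$.

## 3. Pilot estimates

Take $N$ observations, with $n/(2\log n)\le N\le n$. Let $\nu$ be the least odd integer at least $24\log n$, and form $\nu$ groups of size $\lfloor N/\nu\rfloor$. Put
$$j_0=\lceil\log\log n\rceil,\qquad J=\lfloor\lg(n/\log^3n)\rfloor.$$
For $j_0\le j\le J$, cut each group into blocks of size $2^j$ and evaluate $T_{2^j}$ on each block. Let $Y_j$ be the median of the $\nu$ group means. This is the median-of-means device [12].

If $\alpha$ is known, put $V_j=4^{-\alpha j}$ and $\sigma_*=1$. Otherwise, under (UI), let $V_j$ be the median of the group sample variances and put $\sigma_*=\sigma$. Theorem 1 does not use $V_j$.

**Lemma 5.** Under (V), there are events $\Omega_n$ of probability $1-O(n^{-2})$ on which, uniformly in $j_0\le j\le J$,
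$$|Y_j-\mu(2^j)|\le c\,2^{aj}\sqrt{\log n/N},\tag{2}$$
and, when $V_j$ is defined,
$$V_j=(1+o(1))\,\sigma_*^2\,4^{-\alpha j}.\tag{3}$$

*Proof.* For large $n$, each group contains at least $N/(4\nu2^j)$ blocks, and this number tends to infinity uniformly in $j\le J$. A group mean therefore has variance at most $c\,4^{aj}\log n/N$. By Chebyshev's inequality, it satisfies (2) with probability at least $3/4$.

By truncation, the weak law of large numbers holds uniformly over a uniformly integrable family. Under (UI), apply it to $b^\alpha(T_b-\mu(b))$ and to its square. Each group sample variance then satisfies (3), with a deterministic $o(1)$, with probability at least $3/4$.

A median leaves an interval only if at least half of the group values do. By Hoeffding's inequality this has probability at most $e^{-\nu/8}\le n^{-3}$. A union bound over $j$ finishes the proof. ∎

All $o(\cdot)$ and $O(\cdot)$ bounds on $\Omega_n$ below are uniform over its outcomes.

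## 4. Learning a bias filter

In Sections 4–6, the pilot consists of the first $N=\lfloor n/\log n\rfloor$ observations. The other $n-N$ form the *main sample*.

We fit a linear recurrence to the pilot values, as in Prony's method and the Shanks transformation [13]. The fit uses small blocks, where all $d$ bias terms are larger than the noise. We then cube the fitted polynomial, which extends its validity to the cube of the block size.

**Step 1.** Let $D_j=Y_{j+1}-Y_j$ and $H_j=(D_{j+l+l'})_{0\le l,l'<d}$. Let $h_j$ be the smallest singular value of $H_j$, and put $\gamma(i,j)=\lg(h_i/h_j)/(j-i)$. Define
$$j_1=\left\lceil\frac{2\lg n}{3\,(1+2\gamma(j_0,j_0+1))}\right\rceil,\qquad \hat\gamma=\gamma(j_0,j_1).$$
When $V_j$ is defined, also put $\hat\alpha=\lg(V_{j_0}/V_{j_1})/(2(j_1-j_0))$.

**Step 2.** Let $\hat P$ be the monic polynomial of degree $d$ with $(\hat P(S)D)_{j_1+l}=0$ for $0\le l<d$. This is a linear system with matrix $H_{j_1}$.

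**Step 3.** Let $R_L$ be the remainder of $z^L$ on division by $\hat P^3$. Choose the least integer $L\in[3d,\log n]$ with $\|R_L\|_1<(\kappa-1)/(\kappa+1)$, and set
$$w(z)=\frac{z^L-R_L(z)}{1-R_L(1)}=\sum_{i=0}^Lw_iz^i.$$

By construction, $\hat P^3$ divides $w$, and
$$w(1)=1,\qquad \|w\|_1\le\kappa,\qquad w_L-\sum_{i<L}|w_i|\ge1/\kappa.\tag{4}$$
Since $0\le\alpha\le1/2$ and $\alpha<\gamma$, we also have
$$\frac1{1+2\gamma}\le\beta<\min\Big(1,\frac2{1+2\gamma}\Big).\tag{5}$$

**Proposition 6.** Assume (V) and (B$_d$). On $\Omega_n$, for large $n$, Steps 1–3 are well defined, and:

(i) $j_1=\big(\frac{2}{3(1+2\gamma)}+o(1)\big)\lg n$ and $L=O(1)$;

(ii) $\hat\gamma-\gamma=o(1/\log n)$, and $\hat\alpha-\alpha=o(1/\log n)$ when $\hat\alpha$ is defined;

(iii) uniformly over integers $2^{j_1}\le b\le2^{3j_1}$,
$$\mu_w(b):=\sum_iw_i\,\mu(2^ib)=\theta+o(b^{-\gamma}).$$

*Proof.* **Linear algebra.** Put $x=2^{-\gamma}$ and $x_k=2^{-\gamma_k}$, so $x<x_k<1$. Let $\mathcal V$ be the $d$-dimensional space of functions of $t\in\mathbb R$ spanned by $x^t$ and by $t^lx_k^t$ for $0\le l\le\deg Q_k$. Give it any norm.

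Let $(A^ug)(t)=g(t+u)$ and $A=A^1$. Then $P(A)=0$, where
$$P(z)=(z-x)\prod_k(z-x_k)^{1+\deg Q_k}.$$
The operator $x^uA^{-u}$ fixes $x^t$ and sends $t^lx_k^t$ to $(x/x_k)^u(t-u)^lx_k^t$. Hence
$$x^uA^{-u}\to\Pi\ne0\quad(u\to\infty),\qquad \|A^{-u}\|\le c\,x^{-u}\quad(u\ge0),\tag{6}$$
where $\Pi$ is a projection onto the span of $x^t$.

Let $G=(A-I)F$. Define $\Phi:\mathcal V\to\mathbb R^d$ and $\Psi:\mathbb R^d\to\mathcal V$ by
$$\Phi g=(g(0),\dots,g(d-1)),\qquad \Psi e=\sum_{l<d}e_lA^lG.$$
Both maps are isomorphisms:

- If $\Phi g=0$, the recurrence $P(A)g=0$ makes $g$ vanish at all nonnegative integers. The basis functions have distinct orders of decay, so $g=0$.
- Applied to a function $Q(t)y^t$, the operator $A-z$ preserves the degree of $Q$ if $z\ne y$. If $z=y$, it lowers the degree by exactly one and annihilates constant $Q$. So $G$ has the same degrees as $F$, and any polynomial in $A$ that annihilates $G$ is divisible by $P$. Hence $\Psi$ is injective.

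**The exponents.** For $j_0\le j\le\frac34\beta\lg n$, the bound (2) divided by $x^j$ is at most
$$c\,2^{j/(2\beta)}n^{-1/2}\log n\le c\,n^{-1/8}\log n.$$
As long as all indices lie in this range, we therefore have
$$D_j=G(j)+o(x^j),\qquad H_j=\Phi A^j\Psi+o(x^j).\tag{7}$$
By (6), $H_j=\Phi A^j\Psi\,(I+o(1))$. Thus $H_j$ is invertible and
$$x^jH_j^{-1}=\Psi^{-1}\Pi\Phi^{-1}+o(1).\tag{8}$$
Taking spectral norms gives $h_j=(c_0+o(1))x^j$ for a constant $c_0>0$. Hence $\gamma(i,j)=\gamma+o(1)/(j-i)$.

Applying this to $(j_0,j_0+1)$ gives the formula for $j_1$. By (5), all indices up to $j_1+2d$ lie in the permitted range. Applying it to $(j_0,j_1)$ gives the claim about $\hat\gamma$. The claim about $\hat\alpha$ follows in the same way from (3).

**The polynomial.** Let $e\in\mathbb R^d$ be the coefficient vector of $\hat P-P$. By Step 2, (7) and $P(A)G=0$,
$$(H_{j_1}e)_l=-(P(S)D)_{j_1+l}=o(x^{j_1}).$$
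So $e=o(1)$ by (8). Then (7) gives $\Phi A^{j_1}\Psi e=o(x^{j_1})$. Since $\Psi e=\hat P(A)G$, this says that $A^{j_1}\hat P(A)G=o(x^{j_1})$.

The functions $A^lG$, $l<d$, form a basis of $\mathcal V$, and all the operators involved commute. It follows that
$$\|A^{j_1}\hat P(A)\|=o(x^{j_1}).\tag{9}$$

**The filter.** Multiplication by $z$ on $\mathbb R[z]/(P^3)$ has spectral radius below one. So the remainder of $z^L$ modulo $P^3$ tends to zero as $L\to\infty$. For fixed $L$, the remainder is continuous in the coefficients of the monic divisor. Since $\hat P\to P$, we get $L=O(1)$. Consequently $w=\hat P^3W$, where $W$ has bounded degree and bounded coefficients.

For $t=\lg b\le3j_1$, (6) and (9) now give
$$\|A^tw(A)\|\le\|W(A)\|\,\|A^{t-3j_1}\|\,\|A^{j_1}\hat P(A)\|^3=O(x^{t-3j_1})\,o(x^{3j_1})=o(b^{-\gamma}).$$
Finally, (B$_d$) and (4) give $\mu_w(b)-\theta=(A^tw(A)F)(0)+o(b^{-\gamma})$ uniformly for $b\ge2^{j_1}$. This proves (iii). ∎

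## 5. Proof of Theorem 1

**Construction.** Learn $w$ with $\kappa=2$, and put $j_2=\min(3j_1,J-L)$. Split the main sample into three equal parts. For $j_1\le j\le j_2$, compute $\sum_iw_i\bar\theta_{2^{j+i}}$ on each part, and let $M_j$ be the median of the three values.

Write $[y]_\tau$ for $y$ clipped to $[-\tau,\tau]$. Set
$$\Delta_j=M_{j+1}-M_j,\qquad \tau_j=\eta\,2^{-\hat\gamma j},\qquad \tilde\theta_n=M_{j_1}+\sum_{j=j_1}^{j_2-1}[\Delta_j]_{\tau_j}.$$

**Analysis.** Condition on a pilot outcome in $\Omega_n$. In this proof, constants do not depend on $\eta$, although how large $n$ must be may depend on it. Put
$$s_j=2^{aj}/\sqrt n,\qquad j_*=\lceil\beta\lg(\eta^2n)\rceil.$$
By (5) and Proposition 6(i), $j_1<j_*<j_2$ for large $n$. By Proposition 6(ii), $\tau_j=(1+o(1))\eta2^{-\gamma j}$ uniformly in $j\le j_2$. Therefore
$$s_j/\tau_j\asymp2^{(a+\gamma)(j-j_*)},\qquad s_{j_*}\asymp\eta^{2a\beta}r_n.\tag{10}$$

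Let $\xi_j=M_j-\mu_w(2^j)$. Each of the three independent values has mean $\mu_w(2^j)$ and standard deviation at most $cs_j$. If $|\xi_j|>u$, at least two of them deviate by more than $u$. Hence $\mathbb P(|\xi_j|>u)\le c(s_j/u)^4$, and so $\mathbb E|\xi_j|^3\le cs_j^3$.

By Proposition 6(iii), $|\mu_w(2^{j+1})-\mu_w(2^j)|\le\tau_j/2$ for large $n$. With $e_j=\xi_{j+1}-\xi_j$, it follows that
$$|\Delta_j-[\Delta_j]_{\tau_j}|\le|e_j|\,\mathbf 1\{|e_j|>\tau_j/2\}.$$
For $j<j_*$, (10) bounds the second moment of the right side by
$$2\,\mathbb E|e_j|^3/\tau_j\le c\,s_j^3/\tau_j\le c\,s_{j_*}^2\,2^{-\gamma(j_*-j)}.\tag{11}$$

Now decompose
$$\tilde\theta_n-\theta=(M_{j_*}-\theta)+\sum_{j=j_1}^{j_*-1}\big([\Delta_j]_{\tau_j}-\Delta_j\big)+\sum_{j=j_*}^{j_2-1}[\Delta_j]_{\tau_j}.$$
The first term has $L^2$ norm at most $cs_{j_*}+o(r_n)$, by Proposition 6(iii). The second has $L^2$ norm at most $cs_{j_*}$, by (11) and Minkowski's inequality. The third is at most $\sum_{j=j_*}^{j_2-1}\tau_j\le cs_{j_*}$ in absolute value. The theorem follows from (10), since $4a\beta=2\beta(1-2\alpha)$. ∎

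## 6. Proof of Theorem 2 and the corollary

**Construction.** Learn $w$, and put
$$\hat\beta=(1+2\hat\gamma-2\hat\alpha)^{-1},\qquad b=\lceil\eta n^{\hat\beta}2^{-L}\rceil,\qquad B=2^Lb.$$
Cut the main sample into $q=\lfloor(n-N)/B\rfloor$ blocks of size $B$. Within each block, let $T^{(i)}$ be the average of $T_{2^ib}$ over its $2^{L-i}$ disjoint sub-blocks, and form $Z=\sum_iw_iT^{(i)}$.

This gives $Z_1,\dots,Z_q$. Let $\hat\theta_n$ be their mean, and let $\hat s_n^2$ be their sample variance divided by $q$.

**Part (a).** Condition on a pilot outcome in $\Omega_n$. The $Z$'s are then i.i.d. Proposition 6(ii) gives $n^{\hat\beta}\sim n^\beta$, so $B\sim\eta n^\beta$ and $q\sim n/B\to\infty$. By (5) and Proposition 6(i), $2^{j_1}\le b\le2^{3j_1}$ for large $n$. Hence
$$\mathbb EZ-\theta=o(b^{-\gamma})=o(r_n).\tag{12}$$
Also
$$\operatorname{Var}T^{(i)}=2^{i-L}v(2^ib)=(1+o(1))\,4^{-a(L-i)}\sigma^2B^{-2\alpha}.$$
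Since $a\ge0$, the triangle inequality in $L^2$ and (4) yield
$$\kappa^{-1}-o(1)\le\frac{\sqrt{\operatorname{Var}Z}}{\sigma B^{-\alpha}}\le\kappa+o(1).\tag{13}$$
Finally, $B^{-2\alpha}/q\sim\eta^{1-2\alpha}r_n^2$. Together with (12) and (13), this proves (a).

**Part (b).** The pilot needs only $O(d)$ levels. On $\Omega_n$ their block sizes are all below $B$, so the pilot costs $O(NB^{\zeta-1})=o(nB^{\zeta-1})$. The main sample costs at most
$$\sum_{i\le L}n(2^ib)^{\zeta-1}\le nB^{\zeta-1}/(1-2^{1-\zeta}).$$

**Part (c).** Fix any sequence of pilot outcomes in $\Omega_n$. The variable $Z-\mathbb EZ$ is a sum of at most $2^{L+1}=O(1)$ terms. Each is a bounded multiple of a centred copy of some $T_{b'}$ with $b'\asymp B$.

By (UI) and the lower bound in (13), the variables $(Z-\mathbb EZ)^2/\operatorname{Var}Z$ are uniformly integrable. Lindeberg's theorem therefore applies, and the uniform weak law gives $q\hat s_n^2/\operatorname{Var}Z\to1$ in probability. By (12) and (13), the bias is negligible relative to $\sqrt{\operatorname{Var}Z/q}$. The final clipping is inactive with probability tending to one.

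This proves (c) conditionally along every such sequence. Since $\mathbb P(\Omega_n)\to1$, it holds unconditionally. ∎

**Proof of the corollary.** Let $\eta_0=(C^2/\sigma^2)^\beta$, the value at which the two terms in (1) are equal. For any $b_n\to\infty$,
$$\mathbb E(\bar\theta_{b_n}-\theta)^2\ge(1+o(1))\big(C^2b_n^{-2\gamma}+\sigma^2b_n^{2a}/n\big)\ge(1+o(1))\,\sigma^2\eta_0^{2a}r_n^2.$$
By (3), (7) and Proposition 6(ii), on $\Omega_n$,
$$\hat C:=\frac{D_{j_1}2^{\hat\gamma j_1}}{2^{-\hat\gamma}-1}\to C,\qquad \hat\sigma^2:=V_{j_1}4^{\hat\alpha j_1}\to\sigma^2.$$
Run the construction with $\kappa=2$ and with $\eta$ replaced by
$$\hat\eta=(\hat C^2/\hat\sigma^2)^{\hat\beta}\,(\varepsilon/4)^{1/(1-2\hat\alpha)}.$$
This depends only on the pilot and converges uniformly on $\Omega_n$ to $\eta_0(\varepsilon/4)^{1/(2a)}$. The proof of (a) is unchanged and gives the constant $\varepsilon\sigma^2\eta_0^{2a}$. ∎

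## 7. Proof of Theorem 3

We select a level in the spirit of Lepski [11], and compare two filters by composing them. Composition of filters is also used in the structure-blind denoising of Juditsky and Nemirovski [14].

**Construction.** Use Section 3 with $N=n$, up to level $J'=\min(J,\lfloor\bar\beta\lg n\rfloor)$. Choose integers $K=K_n\to\infty$ with $K\le\log\log n$ and $K^42^K\le\omega_n$ for large $n$. Put
$$\tau_i=K\sqrt{2^iV_i\log n/n}.$$
Call a triple $(j,p,t)$ *admissible* if

- $j_0\le j\le J'-2K$;
- $p$ is a real polynomial with $\deg p\le K$, $\|p\|_1\le K$ and $p(1)=1$;
- $|(p(S)Y)_i-t|\le\tau_i$ for all $j\le i\le J'-K$.

For each $j$, the admissible pairs $(p,t)$ form a compact polytope, possibly empty. Take an admissible triple $(\hat j,\hat p,\hat t)$ with least $j$, and then least $t$. Output $\check\theta_n=\hat t$.

**Analysis.** Work on $\Omega_n$. Let $p_*$ be the polynomial in (E$_\gamma$), and put $j_*=\lceil\beta\lg(n/\log n)\rceil$. Since $\beta<\bar\beta$, we have $j_0\le j_*\le J'-2K$ for large $n$.

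For $i\ge j_*$ we have $2^{-\gamma i}\le2^{ai}\sqrt{\log n/n}$. So (E$_\gamma$), (2), (3) and $K\to\infty$ give, for large $n$ and $j_*\le i\le J'-K$,
$$|(p_*(S)Y)_i-\theta|\le c\,2^{ai}\sqrt{\log n/n}\le\tau_i.$$
Thus $(j_*,p_*,\theta)$ is admissible, and $\hat j\le j_*$.

Let $\tau=\max_{j_*\le i\le j_*+K}\tau_i$, and consider
$$y=(\hat p(S)p_*(S)Y)_{j_*}=(p_*(S)\hat p(S)Y)_{j_*}.$$
Since $\hat p(1)=1$, the first expression gives $|y-\theta|\le K\tau$. Since $p_*(1)=1$, the second gives $|y-\hat t|\le K\tau$. Using $a\le1/2$, we conclude that
$$|\hat t-\theta|\le2K\tau\le cK^22^{K/2}(\log n/n)^{\beta\gamma}.$$
Squaring proves the theorem. ∎

## 8. Proof of Theorem 4

We combine Baire's theorem with two-point bounds. The latter follow the reasoning of Brown and Low [15]. For the general phenomenon of superefficiency at fixed parameters, see Brown, Low and Zhao [16].

For $s>0$, let $\mathcal F_s$ be the space of continuous functions on $[0,1]$ with $f(u)=f(0)+o(u^s)$ as $u\downarrow0$, normed by
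$$\|f\|=|f(0)|+\sup_{u>0}u^{-s}|f(u)-f(0)|.$$
It is isometric to $\mathbb R\times C_0((0,1])$. So it is a Banach space, and the functions that are constant near $0$ are dense in it.

For $\Delta,\rho>0$, define
$$\phi(u)=\min\{\Delta,(2\Delta-\rho u^s)_+\}.$$
This function is constant near $0$, and
$$\phi(0)=\Delta,\qquad\|\phi\|\le\Delta+\rho,\qquad\phi(u)=0\ \text{ for }u\ge(2\Delta/\rho)^{1/s}.\tag{14}$$

In both models below, $\theta=f(0)$, and for fixed $n$ the law of what is observed is continuous in $f$ in total variation. Consequently, for any estimator $t_n$ and any lower semicontinuous $\ell\ge0$, the map $f\mapsto\mathbb E_f\,\ell(t_n-f(0))$ is lower semicontinuous. To see this, approximate $\ell$ from below by bounded Lipschitz functions. In particular, all the sets $\mathcal C_m$ below are closed.

### The model for (a) and (b)

Here $a>0$. Take $s=\gamma/(2a)$, so that $\beta\gamma=s/(2s+1)$. Define
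$$g_0(u)=\frac{d}{du}\Big\{u\,F\Big(-\frac{\lg u}{2a}\Big)\Big\}.$$
This function is bounded on $(0,1]$ and tends to $0$ at $0$.

Under $P_f$, let $X=(U,W)$, where $U$ is uniform on $(0,1)$ and $W\mid U\sim N(g_0(U)+f(U),1)$. With $h=b^{-2a}$, put
$$T_b=\frac1{bh}\sum_{i=1}^bW_i\,\mathbf 1\{U_i\le h\}.$$
Then
$$\mu(b)=F(\lg b)+h^{-1}\int_0^hf=f(0)+F(\lg b)+o(b^{-\gamma}).$$
The remainder vanishes for large $b$ if $f$ is constant near $0$.

Since $bh=b^{2\alpha}$ and $h\to0$, we have $v(b)\sim(1+f(0)^2)b^{-2\alpha}$. The fourth central moment of $T_b$ is $O((bh)^{-2}+(bh)^{-3})=O(b^{-4\alpha})$. So (V), (B$_d$) and (UI) hold.

For any perturbation $\psi$ with $|\psi|\le1$, the likelihood ratio of $P^n_{f+\psi}$ to $P^n_f$ has second moment $(\int e^{\psi^2})^n\le\exp(2n\int\psi^2)$. This gives continuity in total variation. By Cauchy–Schwarz and (14), it also gives, for $\Delta\le1$ and any event $E$,
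$$P_{f+\phi}(E)^2\le P_f(E)\,\exp\big\{2(2/\rho)^{1/s}\,n\Delta^{2+1/s}\big\}.\tag{15}$$

**Part (a).** Let $\mathcal G$ be the set of $f$ at which the error is $o_P(r_n)$. It is covered by the sets
$$\mathcal C_m=\{f:\ P_f(|t_n-f(0)|>r_n)\le1/2\ \text{ for all }n\ge m\}.$$
Suppose $f\in\mathcal G$ is interior to $\mathcal C_m$. Take $\Delta=3r_n$ and a small fixed $\rho$. By (14), $f+\phi\in\mathcal C_m$ for large $n$.

The event $E_n=\{|t_n-f(0)|>r_n\}$ then has $P_f(E_n)\to0$ and $P_{f+\phi}(E_n)\ge1/2$. This contradicts (15), because $n\Delta^{2+1/s}$ is constant. So $\mathcal G$ lies in the union of the boundaries of the closed sets $\mathcal C_m$, which is meagre.

**Part (b).** Put $\bar r_n=(\log n/n)^{\beta\gamma}$. It suffices to show that each set
$$\mathcal C_m=\{f:\ \mathbb E_f(t_n-f(0))^2\le m\varepsilon_n\bar r_n^2\ \text{ for all }n\ge m\}$$
has empty interior. Otherwise, choose an interior point $f$ that is constant near $0$, and let $\delta=\delta(f)$.

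Fix a small $\rho$. Take $\Delta=c_1\bar r_n$, with $c_1>0$ so small that the exponential in (15) is at most $n^{\delta/2}$. For $E_n=\{|t_n-f(0)|>\Delta/2\}$, Markov's inequality gives $P_f(E_n)=O(n^{-\delta})$. So $P_{f+\phi}(E_n)\to0$ by (15).

But $f+\phi\in\mathcal C_m$ for large $n$, so $P_{f+\phi}(E_n^c)\le4m\varepsilon_n/c_1^2\to0$. This is a contradiction.

### The model for (c)

Take $s=\gamma$. Under $P_f$, let $X=(X^{(1)},X^{(2)},\dots)$ have independent coordinates
$$X^{(b)}\sim N\big(F(\lg b)+f(1/b),\ b^{1-2\alpha}\big).$$
Let $T_b$ average the $b$-th coordinates of its $b$ arguments. Then (V), (B$_d$) and (UI) hold. For fixed $n$, only finitely many Gaussian variables can be accessed, which gives continuity in total variation.

It suffices to show that each set
$$\mathcal C_m=\{f:\ P_f(|t_n-f(0)|>mr_n)\le1/3\ \text{ for all }n\ge m\}$$
has empty interior. If $f$ is an interior point, take $\Delta=3mr_n$ and a small fixed $\rho$. For large $n$, both $f$ and $f+\phi$ lie in $\mathcal C_m$. The two laws of $t_n$ are then at total variation distance at least $1/3$.

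Let each evaluation of $T_b$ reveal all $b$ coordinates that it averages. Each newly revealed coordinate contributes $\phi(1/b)^2/(2b^{1-2\alpha})$ to the Kullback–Leibler divergence between the two transcripts. By the chain rule, the total divergence is at most
$$\tfrac12\,\mathbb E_f\sum_{\text{evaluations}}b^{2\alpha}\phi(1/b)^2.$$
By (14), only sizes $b\ge c_2n^\beta$ contribute, where $c_2=(\rho/(6m))^{1/\gamma}$.

If all block sizes are $o(n^\beta)$, the divergence is eventually zero. If the cost is at most $\Lambda_n=o(n^{1+\beta(\zeta-1)})$, then, since $\zeta>2\alpha$, the divergence is at most
$$c\,r_n^2\,n^{\beta(2\alpha-\zeta)}\Lambda_n=c\,\Lambda_n/n^{1+\beta(\zeta-1)}\to0.$$
In either case, Pinsker's inequality gives a contradiction. ∎
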